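# Sharp determinant incidences and small partial quotients in multiplicative cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve Shkredov's determinant incidence theorem and his Zaremba-type theorem for multiplicative subgroups. We find all singular values of the incidence matrix of $\det(a|b)=\lambda$ over $\mathbb Z/q\mathbb Z$, which gives the optimal error term for every odd $q$. We also show that every multiplicative coset modulo a large prime $p$, of index at most $\exp(\sqrt{\log p}/\log\log p)$, contains an $a$ such that all partial quotients of $a/p$ are $O(\sqrt{\log p}\,\log\log p)$. The same bound holds for some primitive root.

## 1. Introduction

Implied constants are absolute.

### 1.1 Determinants

Let $n,m\ge1$, $d=n+m$ and $q\ge2$. Let $X_n$ be the set of $d\times n$ matrices over $\mathbb Z_q=\mathbb Z/q\mathbb Z$ that have rank $n$ modulo every prime factor of $q$. For $\mathcal A\subseteq X_n$, $\mathcal B\subseteq X_m$ and a unit $\lambda$, put
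$$\mathcal D_\lambda=\#\{(a,b)\in\mathcal A\times\mathcal B:\det(a|b)=\lambda\}.$$
Matrices of smaller rank occur in no solution. For odd prime $q$, Shkredov [S1, Theorems 1 and 8] proved
$$\Big|\mathcal D_\lambda-\frac{|\mathcal A||\mathcal B|}{q}\Big|\ll q^{d^2/2-d/4-3/4}\sqrt{|\mathcal A||\mathcal B|}+\frac{|\mathcal A||\mathcal B|}{q^2}.\tag{1}$$
If $\min(n,m)=1$, the problem reduces to point–hyperplane incidences, whose spectral theory is known [V, N]. For $n,m\ge2$, I know of no improvement of (1).

Put
$$\delta=\frac{|\mathrm{SL}_d(\mathbb Z_q)|}{|X_n||X_m|},\qquad \sigma=\delta\sqrt{|X_n||X_m|},\qquad \overline{\mathcal D}=\frac1{\varphi(q)}\sum_{\mu\in\mathbb Z_q^*}\mathcal D_\mu .$$

**Theorem 1.** The nonzero singular values of the matrix $(1_{\det(a|b)=\lambda})_{a\in X_n,b\in X_m}$ are exactly
$$\sigma\, r^{-nm/2}\prod_{\substack{\ell\mid q,\ \ell\nmid r\\ \ell\text{ prime}}}\ell^{-j_\ell(d+1-j_\ell)/2},\qquad 0\le j_\ell\le\min(n,m),\tag{2}$$
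where $r$ runs over the conductors of the Dirichlet characters modulo $q$. If $p$ is the least prime factor of $q$, then
$$\big|\mathcal D_\lambda-\delta|\mathcal A||\mathcal B|\big|\le q^{d^2/2-1}p^{-\min(d,nm)/2}\sqrt{|\mathcal A||\mathcal B|},\tag{3}$$
$$\big|\mathcal D_\lambda-\overline{\mathcal D}\big|\le q^{d^2/2-1}p^{-nm/2}\sqrt{|\mathcal A||\mathcal B|}.\tag{4}$$
For all odd $q$ and all $n,m,\lambda$, each bound is attained within a factor $5$ by nonempty sets.

For prime $q$ we have $\delta=q^{-1}+O(q^{-3})$. So for $n,m\ge2$, (3) improves the first error term of (1) by the factor $q^{(d+1)/4}$. For $n=m$, the exponent in (4) is $3d^2/8-1$.

### 1.2 Partial quotients

Let $p$ be a large prime, and let $\mathcal M(a)$ be the largest partial quotient of $a/p$. For unrestricted numerators, Moshchevitin, Murphy and Shkredov [MMS] found $a$ with $\mathcal M(a)\ll\log p/\log\log p$. The 2026 preprints of Shkredov [S2] and Zhang [Z] give $\mathcal M(a)\ll1$, for prime and for arbitrary denominators respectively. This is Zaremba's conjecture.

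Those theorems do not place $a$ in a prescribed subgroup. For that problem, the best results I know are the following.

* Moshchevitin–Ushanov [MU] and Chang [C] obtain $\mathcal M(a)\ll\log p$ in subgroups of size at least $p^{7/8+\varepsilon}$. Chang also obtains this bound for primitive roots.
* Shkredov [S1, Theorem 5] obtains $\mathcal M(a)\ll\log p/\log\log p$ in subgroups of index $O((\log p)^\kappa)$, for an absolute $\kappa>0$.

Define
$$\mathcal Z_M=\{a\in\mathbb F_p^*:\ |xy|\ge p/M\text{ whenever }y\equiv ax \ (\mathrm{mod}\ p),\ 0<|x|,|y|<p\}.$$
If $p_i/q_i$ is a convergent of $a/p=[0;c_1,c_2,\dots]$, then $q_i|q_ia-p_ip|\le p/c_{i+1}$. Hence $a\in\mathcal Z_M$ implies $\mathcal M(a)\le M$.

**Theorem 2.** Let $2\le M\le\log p$ and $K\ge (\log p)/M+\log\log p$, and suppose that
$$\Delta:=K(\log K)^2/M\le1.$$
There is $\alpha=\alpha(p,M,K)\ge p^{-O(1/M)}$ such that every coset $H$ of every subgroup of $\mathbb F_p^*$ of index at most $e^K$ satisfies
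$$|\mathcal Z_M\cap H|=(1+O(\Delta))\,\alpha|H|.$$

**Corollary 3.** There is an absolute $c>0$ such that the following hold for all large primes $p$.

(a) Every coset of index $t\le\exp(c\log p/(\log\log p)^2)$ contains $a$ with
$$\mathcal M(a)\ll\sqrt{\log p}\,\log\log p+(\log t)(\log\log p)^2 .$$

(b) Some primitive root $a$ has $\mathcal M(a)\ll\sqrt{\log p}\,\log\log p$.

In the range of [S1], this lowers the exponent of $\log p$ from $1$ to $1/2$. It also extends the bound $\log p/\log\log p$ from index $(\log p)^\kappa$ to index $\exp(\log p/(\log\log p)^3)$.

We do not reach bounded partial quotients. For $H=\mathbb F_p^*$ our existence statement is therefore weaker than [S2, Z], which we do not use.

**Method.** As in [MMS], we control the two ends of the continued fraction through $a$ and $a^{-1}$, using expansion in $\mathrm{SL}_2(\mathbb F_p)$. The new step is to study together the dilates $\ell b$, where $\ell$ divides a primorial $Q$. Their behaviour in the middle of the continued fraction follows one of only $Q^{O(1)}$ patterns. Hecke bounds show that, for most $b$, every such pattern correlates with only a few of the outer scales. Playing high moments against a small number of patterns is modelled on Sarnak's argument that Chowla's conjecture implies Möbius disjointness.

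## 2. Proof of Theorem 1

We use [GIM, Proposition 1.2]: the matrix recording whether an $n$-space and an $m$-space of $\mathbb F_\ell^d$ are complementary has singular values $\ell^{nm-j(d+1-j)/2}$, for $0\le j\le\min(n,m)$. The largest is simple, since any two $n$-spaces have a common complement.

**Decomposition.** Put $K_\chi(a,b)=\chi(\det(a|b))$. Then
$$1_{\det(a|b)=\lambda}=\frac1{\varphi(q)}\sum_{\chi\bmod q}\overline{\chi(\lambda)}K_\chi(a,b).\tag{5}$$
For $g\in \mathrm{GL}_n$ and $h\in \mathrm{GL}_m$ we have $K_\chi(ag,bh)=\chi(\det g\det h)K_\chi(a,b)$. So different $K_\chi$ have orthogonal row spaces and orthogonal column spaces, and we may treat them separately. By the Chinese remainder theorem each is a tensor product over prime powers. Assume for now that $q=\ell^e$.

Normalize singular values by dividing by the square root of the number of entries. The nonzero normalized values do not change when a matrix is pulled back along surjections with fibres of equal size. The number $\kappa=|\mathrm{GL}_d(\mathbb Z_q)|/(|X_n||X_m|)$ depends only on $\ell$. For principal $\chi$, [GIM] gives the normalized values $\kappa\ell^{-j(d+1-j)/2}$.

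If $\chi$ has conductor $r>1$, we may reduce to $q=r$. We claim that rows $a,a'$ with different column spans are orthogonal. Choose a column $v$ of $a$ outside the span of $a'$. Sum over all $d\times m$ matrices $b$; those outside $X_m$ contribute zero. Split the sum into classes $\{b+vs:s\in\mathbb Z_r^{1\times m}\}$.

On each class, $\det(a|b)$ is constant. If the class contributes, we may choose $b$ in it with $(a'|b)$ invertible. By Cramer's rule,
$$\det(a'|b+vs)=\det(a'|b)\Big(1+\sum_i s_iv_i\Big),$$
where $v_i$ are the coordinates of $v$ along the columns of $b$ in the basis $(a'|b)$. They generate a nonzero ideal $I$. Since $\chi$ is primitive, $\sum_{x\in I}\chi(1+x)=0$. This proves the claim.

All rows have equal norm, and rows with the same span are proportional. If there are $N$ spans, then $K_\chi$ has $N$ equal nonzero singular values, with normalized value $\sqrt{\kappa/N}$. A free summand of rank $m$ has $r^{nm}$ complements, so $\kappa=r^{nm}/N$. The normalized value is therefore $\kappa r^{-nm/2}$. Taking tensor products and using (5) gives (2).

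**The bounds.** Counting bases gives
$$\sigma^2=q^{d^2-2}\prod_{\ell\mid q}\ \prod_{j=2}^n(1-\ell^{-j})\prod_{j=2}^m(1-\ell^{-j}).$$
Since $\prod_{j\ge2}\zeta(j)^{-1}>0.43$, we have $0.43\le\sigma/q^{d^2/2-1}\le1$.

The singular value $\sigma$ is simple, with constant singular vectors. Removing it gives (3). Removing the whole principal-character term from (5) gives (4).

**Sharpness.** Let $p\ge3$. First let $\mathcal A$ and $\mathcal B$ consist of the matrices whose span modulo $p$ contains a fixed nonzero vector. Their densities are at least $p^{-m}/2$ and $p^{-n}/2$, and $\mathcal D_\lambda=0$. So the left side of (3) is at least $\frac12\sigma p^{-d/2}\sqrt{|\mathcal A||\mathcal B|}$.

Next fix $a_0$ of rank $n$ modulo $p$, and take
$$\mathcal A=\{a: a\bmod p\in a_0\mathrm{SL}_n(\mathbb F_p)\},\qquad \mathcal B=\{b:\det(a_0|b)\equiv\lambda \ (\mathrm{mod}\ p)\}.$$
Let $\delta_p\le1/(p-1)$ be the value of $\delta$ for modulus $p$. The densities are $\delta_pp^{-nm}$ and $\delta_p$, and every pair solves the equation modulo $p$. All solutions modulo $p$ have equally many lifts to solutions modulo $q$, so
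$$\mathcal D_\lambda=\delta|\mathcal A||\mathcal B|/\delta_p=\sigma p^{-nm/2}\sqrt{|\mathcal A||\mathcal B|},\qquad \overline{\mathcal D}=\mathcal D_\lambda/(p-1).$$
The left sides of (3) and (4) are both at least $\mathcal D_\lambda/2$. ∎

## 3. Set-up for Theorem 2

From now on the notation is independent of Section 2. Write $\bar a$ for the inverse of $a$ modulo $p$, and put
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \mathsf a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.$$
Homogeneous spaces carry their invariant probability measures. We use four standard results.

**(E) Expansion** [BG]. For each $\gamma>0$ there is $\gamma'>0$ such that the following holds for large $p$. Let $\nu$ be a symmetric probability measure on $\mathrm{SL}_2(\mathbb F_p)$ giving mass at most $p^{-\gamma}$ to every coset of every proper subgroup. Then $\nu$ has norm at most $p^{-\gamma'}$ in every unitary representation without invariant vectors. This is the iterated $\ell^2$-flattening lemma followed by Frobenius' dimension bound.

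**(M) Mixing, uniformly in the level** [Se, CHH]. There is an absolute $c>0$ such that, for smooth $f_1,f_2$ on $\Gamma_0(Q)\backslash \mathrm{SL}_2(\mathbb R)$ and $0<y\le1$,
$$\int f_1(g)f_2(g\mathsf a(y))\,dg=\int f_1\int f_2+O\big(y^c\|f_1\|_{C^1}\|f_2\|_{C^1}\big).$$

**(H) Hecke bound** [COU]. For squarefree $h$, the Hecke averaging operator $T_h$ has norm $O(h^{-1/5})$ on mean-zero functions in $L^2(\mathrm{SL}_2(\mathbb Z)\backslash \mathrm{SL}_2(\mathbb R))$.

**(B) Burgess' bound** [Bu]. For nonprincipal $\chi$ modulo $p$ and $L\ge p^{0.4}$, we have $\sum_{v\le L}\chi(v)\ll Lp^{-c}$.

Let $T=\log p$, and let $t\le e^K$ be the index of $H$. Let $A_1,A_2$ be large absolute integers. Put $w=\lceil A_1K\rceil$, let $Q$ be the product of the first $w$ primes, and set
$$R=Q^{A_2},\qquad \beta=\frac{2\log R}{M},\qquad \epsilon=Q^{-200},\qquad \eta=e^{-w/20}.$$
Let $J$ be the largest integer with $R^{J+2}\le\sqrt p$. Since $\log Q\asymp K\log K$ and $\Delta\le 1$,
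$$\beta\ll\Delta/\log K=o(1),\qquad R=p^{o(1)},\qquad \beta J\le T/M,\qquad J,\ t,\ \beta^{-1}\le e^K\le Q.\tag{6}$$

For $x\in\mathbb R/\mathbb Z$ and $1\le j\le J$, let $B_j(x)=1$ if there are coprime integers $v,r$ with
$$R^j\le v<R^{j+1},\qquad v|vx-r|<1/M,$$
and let $B_j(x)=0$ otherwise. Put $S_{-1}=S_0=1$ and
$$S_j=\prod_{i=1}^j(1-B_i),\qquad \psi_{j,m}=B_{j-m+1}\cdots B_j\quad(1\le m\le j),$$
$$\mathcal S=\{a\in\mathbb F_p^*:S_J(a/p)=S_J(\bar a/p)=1\}.$$

A function of $x$ has *depth* $i$ if it depends only on the values $B_j(\ell x)$ with $j\le i$ and $\ell\mid Q$. It is then a step function with at most $2Q^2R^{2i+2}$ break points.

## 4. Three lemmas

**Lemma 4 (the two ends are independent).** If $F,G:\mathbb R/\mathbb Z\to[-1,1]$ have depth $J$, then
$$\mathbb E_{b\in\mathbb F_p^*}F(b/p)\,G(\overline{Qb}/p)=\int F\int G+O(\epsilon).$$

*Proof.* The matrices $U=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $W=\left(\begin{smallmatrix}1&0\\2Q&1\end{smallmatrix}\right)$ generate a free group, by ping-pong. The elements $g_s=U^sW^s$, $1\le s\le R$, freely generate a subgroup, because no syllable disappears in a reduced word in them. Each has norm at most $R^4$.

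Let $\mu$ be uniform on the $g_s$, and $\check\mu$ uniform on their inverses. Put $r=\lfloor T/(200\log R)\rfloor$ and $\nu=(\mu*\check\mu)^{*r}$. By Kesten's bound, $\mu$ has norm at most $3/\sqrt R$ in the regular representation of the free group. So each atom of $\nu$ has mass at most $(9/R)^r\le p^{-1/400+o(1)}$.

By Dickson's classification, each proper subgroup of $\mathrm{SL}_2(\mathbb F_p)$ has a subgroup $G_0$ of index at most $120$ that is triangularizable over $\overline{\mathbb F}_p$. Suppose $h_0,h_1,\ldots\in\operatorname{supp}\nu$ reduce into one left coset of $G_0$. A commutator of two of the elements $h_0^{-1}h_i$ has trace $2$ modulo $p$ and norm at most $R^{64r}\le p^{8/25}$. Its trace is therefore exactly $2$.

So any two of these elements have a common eigenvector. They generate a solvable subgroup of a free group, and hence commute. Thus all $h_0^{-1}h_i$ lie in one cyclic group. They have word length at most $4r$, so there are at most $8r+1$ of them.

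Hence (E) applies to $\nu$ with $\gamma=1/500$. Taking $2r$-th roots, $\mu$ has norm at most $R^{-\kappa}$ on mean-zero functions on $\mathbb P^1(\mathbb F_p)$, for an absolute $\kappa>0$.

Put $f(z)=F(z/p)$ and $g(z)=G(z/p)$, both zero at $\infty$. Let $\iota z=1/(Qz)$, so that $\iota W=U\iota$. For $|s|\le R$, composing with $U^s$ changes $f$ or $g$ at only $O(Q^2R^{2J+3})=O(pQ^2/R)$ points. So, up to $O(pQ^2/R)$, the sum $\sum_z f(z)g(\iota z)$ equals
$$\sum_z f(U^sz)g(\iota W^{-s}z)=\sum_z f(g_sz)g(\iota z).$$
Average over $s$ and compare the means of $f,g$ with $\int F,\int G$. The total error is $O(R^{-\kappa}+Q^2/R)$, which is $O(\epsilon)$ for large $A_2$. ∎

For $\ell,\ell'\mid Q$, write $h(\ell,\ell')=\ell\ell'/\gcd(\ell,\ell')^2$.

**Lemma 5 (dilates decorrelate after a gap).** There are numbers $0\le\beta_m\le\beta^{\lceil m/2\rceil}$ with the following property. If $1\le m\le j\le J$, if $F:\mathbb R/\mathbb Z\to[0,1]$ has depth $j-m-1$, and if $\ell,\ell'\mid Q$, then
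$$\Big|\int F(x)\big(\psi_{j,m}(\ell x)-\beta_m\big)\big(\psi_{j,m}(\ell'x)-\beta_m\big)dx\Big|\ll h(\ell,\ell')^{-1/5}\int F+\epsilon .$$

*Proof.* Let $\Psi(g)$ be the indicator of the following event: for each $0\le i<m$, the lattice $\mathbb Z^2g$ has a primitive vector $(\xi,\zeta)$ with
$$R^i\le\xi<R^{i+1},\qquad|\xi\zeta|<1/M.\tag{7}$$
Put $\mu_m=\int\Psi$. The region (7) has area $\beta$, so Siegel's mean value formula gives $\mu_1\le\beta$.

The function $\Psi_\ell(g)=\Psi(\mathsf a(\ell)g\mathsf a(\ell)^{-1})$ is left $\Gamma_0(Q)$-invariant. With $y=R^{-2(j-m+1)}$ we have
$$\psi_{j,m}(\ell x)=\Psi_\ell(u(x)\mathsf a(y)).$$
Put $\Phi=\Psi_\ell\Psi_{\ell'}$. Its integral is a matrix coefficient of $T_{h(\ell,\ell')}$ between two right translates of $\Psi$. So (H) gives
$$\int\Phi=\mu_m^2+O(h(\ell,\ell')^{-1/5}).\tag{8}$$
We now prove, by Margulis' thickening argument, that
$$\int_0^1F(x)\Phi(u(x)\mathsf a(y))\,dx=\int F\int\Phi+O(\epsilon).\tag{9}$$

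*Localization.* Put $\delta=Q^{-201}$, $V=2Q^2R^{2(j-m)}$, $\tau=1/\lceil V/\delta\rceil$ and $y'=y/\tau\ll Q^{203}R^{-2}$. Cut $[0,1]$ into intervals $[x_0,x_0+\tau]$, and let $g_0=u(x_0)\mathsf a(\tau)$.

Discard the intervals containing a break point of $F$. Their total length is $O(\delta)$. Also discard those for which $\mathbb Z^2g_0$ has a nonzero vector shorter than $\delta$. Every $x$ in such an interval satisfies $\|vx\|<2\delta\sqrt\tau$ for some $1\le v<2\delta/\sqrt\tau$, so their total length is $O(\delta^2)$.

On each remaining interval it suffices to show
$$\int_0^1\Phi(g_0u(x)\mathsf a(y'))\,dx=\int\Phi+O(\epsilon).\tag{10}$$

*Smoothing.* Let $P_\delta$ be the $\delta$-neighbourhood of the identity in the lower triangular group. In the region (7) we have $|\zeta|\le\xi$. So right multiplication by $b\in P_\delta$ changes both coordinates by factors $1+O(\delta)$. Relaxing or tightening (7) by such factors gives functions $\Phi^\pm$ with
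$$\Phi^-(gb)\le\Phi(g)\le\Phi^+(gb)\quad(b\in P_\delta),\qquad \int(\Phi^+-\Phi^-)\ll m\delta\le\epsilon.$$
The last estimate is again Siegel's formula.

Let $\tilde\Phi^\pm(g)$ be the average of $\Phi^\pm(gu(v)b)$ against a smooth probability density on $|v|\le1$, $b\in P_\delta$. These functions have the same means as $\Phi^\pm$, and $C^1$-norm $\delta^{-O(1)}$. Since $\mathsf a(y')u(v)=u(y'v)\mathsf a(y')$, the left side of (10) lies between the corresponding integrals of $\tilde\Phi^\pm$, up to $O(y')$.

*Thickening.* In these two integrals, replace the uniform density of $x$ by a smooth one at $L^1$-distance $O(\delta)$. Then replace $g_0u(x)$ by $g_0u(x)b$, averaged smoothly over $b\in P_{\delta^C}$, with $C$ a large constant. This costs $O(\delta)$, because $b\mapsto\mathsf a(y')^{-1}b\,\mathsf a(y')$ does not expand the lower triangular group.

We obtain a probability density on $\Gamma_0(Q)\backslash \mathrm{SL}_2(\mathbb R)$. Its $C^1$-norm is $(Q/\delta)^{O(1)}$, because $\Gamma_0(Q)$ has index at most $Q^2$ and $\mathbb Z^2g_0$ has no nonzero vector shorter than $\delta$. By (M), the two integrals equal
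$$\int\Phi^\pm+O\big(\delta+(Q/\delta)^{O(1)}y'^{\,c}\big).$$
For large $A_2$ this proves (10), and hence (9).

Finally, apply (9) with $\ell=\ell'=1$ to both sides of $B_1\cdots B_m\le(B_1\cdots B_{m-2})B_m$. This gives $\mu_m\le\beta\mu_{m-2}+O(\epsilon)$ for $m\ge3$. Also $\mu_2\le\mu_1\le\beta$. Hence
$$\beta_m:=\min(\mu_m,\beta^{\lceil m/2\rceil})=\mu_m+O(\epsilon).$$
Expand the product in the lemma and apply (8) and (9). For the linear terms use (9) with $\ell=\ell'$, where $\Phi=\Psi_\ell$. ∎

Call $E\subseteq\mathbb F_p^*$ *simple* if the pattern $(1_E(\ell b))_{\ell\mid Q}$ takes at most $Q^{35}$ values as $b$ ranges over $\mathbb F_p^*$. Since
$$\overline{\ell b}\equiv(Q/\ell)\,\overline{Qb}\pmod p,\tag{11}$$
the inverse of a simple set is simple.

**Lemma 6 (short ranges of scales are simple).** Let $2\le X\le2\sqrt p$ and $Y=2p/(MX)$. Let $E_X$ be the set of $a\in\mathbb F_p^*$ for which there are an integer $s$ with $1\le 2^s\le Q$ and a nonzero $(x,y)\in\mathbb Z^2$ such that
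$$y\equiv ax\pmod p,\qquad |x|\le2^sX,\qquad|y|\le2^{-s}Y.$$
Then $E_X$ is simple, and $|E_X\cap H|\ll\beta|H|$ for every coset $H$ of index $t\le e^K$.

*Proof.* Give the lattice $\Lambda_b=\{(x,y):y\equiv bx\ (\mathrm{mod}\ p)\}$ the norm $\sqrt{(x/X)^2+(y/Y)^2}$. Then $\ell b\in E_X$ exactly when, for some $s$, there is a nonzero witness $(x,y)\in\Lambda_b$ with
$$\ell\mid x,\qquad|x|\le2^s\ell X,\qquad|y|\le2^{-s}Y.$$
If $\Lambda_b$ has a nonzero vector $v$ of norm at most $1/Q$, then $\ell v$ is a witness for each $\ell$. The pattern is then constant.

Otherwise take a Gauss-reduced basis $v_1,v_2$. Witnesses have norm at most $2Q^2$, so their coefficients in this basis are $O(Q^3)$. The pattern is therefore determined by the first coordinates of $v_1,v_2$ modulo $Q$, together with the signs of $O(Q^8)$ fixed affine forms in $(v_1,v_2)\in\mathbb R^4$. Since $N$ affine forms on $\mathbb R^4$ have $O(N^4)$ sign patterns, there are $O(Q^{34})$ patterns in all.

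For the second claim, fix $s$. Both bounds $2^sX$ and $2^{-s}Y$ are less than $p$, so $x,y\ne0$. The larger bound $L$ is at least $p^{0.4}$. Fix the variable with the smaller bound. By (B) and $t=p^{o(1)}$, only $O(L/t)$ values of the other variable give $y\bar x\in H$. Each $s$ thus contributes $O(XY/t)=O(|H|/M)$ elements. Sum over $s$. ∎

## 5. The main estimate

**Proposition 7.** There is $\alpha=\alpha(p,M,K)=e^{O(T/M)}$ such that every simple set $E$ satisfies
$$|\mathcal S\cap E\cap H|=\alpha\big(|E\cap H|+O(\Delta|H|)\big).$$

*Proof.* **Step 1: the dilates.** By pigeonhole, some set $\mathcal L$ of at least $2^w/t$ divisors of $Q$ lies in a single coset of our subgroup. Then $H'=\ell^{-1}H$ does not depend on $\ell\in\mathcal L$. Below, $b$ is uniform on $H'$, and $\ell,\ell'$ are independent and uniform on $\mathcal L$. In particular $\ell b$ is uniform on $H$. For large $A_1$,
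$$\mathbb E_{\ell,\ell'}h(\ell,\ell')^{-1/5}\le t^2\prod_{\substack{r\mid Q\\ r\text{ prime}}}\frac{1+r^{-1/5}}2\le e^{2K}(0.94)^w=o(\eta).\tag{12}$$

For $c:\mathcal L\to\{0,1\}$ and $0\le k\le J$, put
$$Z^c_{j,k}(b)=\mathbb E_\ell\, c(\ell)\,S_k(\overline{\ell b}/p)\,S_j(\ell b/p),$$
$$D^c_{j,m}(b)=\mathbb E_\ell\, c(\ell)\,S_k(\overline{\ell b}/p)\,S_{j-m-1}(\ell b/p)\big(\psi_{j,m}(\ell b/p)-\beta_m\big).$$
We suppress the dependence of $D$ on $k$. A superscript $1$ means $c\equiv1$. A superscript $E$ means the $b$-dependent choice $c(\ell)=1_E(\ell b)$.

By (11), the substitution $(b,\ell,H,E)\mapsto(\overline{Qb},Q/\ell,H^{-1},E^{-1})$ preserves all hypotheses and exchanges the two indices of $Z$. We refer to this as *symmetry*.

**Step 2: a recursion.** Repeatedly substituting $S_i=S_{i-1}-S_{i-1}B_i$ gives an identity familiar from one-dependent processes:
$$S_j=S_{j-1}+\sum_{m=1}^j(-1)^mS_{j-m-1}\psi_{j,m}.$$
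The $m$-th term omits the block $j-m$. This is the gap that Lemma 5 requires.

Define $z_{-1}=z_0=1$ and
$$z_j=z_{j-1}+\sum_{m=1}^j(-1)^m\beta_mz_{j-m-1},$$
with $\beta_m=0$ for $m>J$. The sequence $Z^c_{j,k}$ obeys the same recursion with the extra term $\sum_m(-1)^mD^c_{j,m}$. By linearity,
$$Z^c_{j,k}-z_jZ^c_{0,k}=\sum_{1\le m\le i\le j}(-1)^mz_{j-i-1}D^c_{i,m}.\tag{13}$$

We have $\sum_{j\ge-1}z_jv^{j+1}=1/P(v)$, where
$$P(v)=1-v-\sum_m(-1)^m\beta_mv^{m+1}=1-v+O(\beta)\qquad(|v|\le3).$$
By Rouché's theorem, $P$ has exactly one zero $\rho$ in $|v|\le2$. It is real, with $\rho=1+O(\beta)$ and $P'(\rho)=-1+O(\beta)$. Move the Cauchy integral for $z_j$ to $|v|=2$, where $1/P=1/(1-v)+O(\beta)$. This gives
$$z_j=(1+O(\beta))\rho^{-j}.\tag{14}$$
By (6), $z_j=e^{O(T/M)}$ for $j\le J$, with a constant independent of $A_1$. Put $\alpha=z_J^2$.

Call a quantity *negligible* if it is at most $e^{O(K)}\eta^{1/4}$, with a constant independent of $A_1$. For large $A_1$, the negligible quantities below are at most $\beta z_Jz_k$.

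**Step 3: moments.** Let $d$ be the least integer with $\eta^{d/4}\le Q^{-40}$. Then $d\ll\log K$ and $\eta^d\ge Q^{-161}$. Fix $c$, $k$ and $m$. We claim that, for $1\le s\le d$ and $m\le j_1<\dots<j_s\le J$ with consecutive gaps at least $m+1$,
$$\mathbb E_b\prod_{i=1}^sD^c_{j_i,m}(b)^2\le2t\eta^s.\tag{15}$$

By (11), $D^c_{j,m}(b)=\tilde D_j(b/p,\overline{Qb}/p)$, where
$$\tilde D_j(x,y)=\mathbb E_\ell\, c(\ell)S_k((Q/\ell)y)S_{j-m-1}(\ell x)(\psi_{j,m}(\ell x)-\beta_m).$$
Fix $y$. The function $F=\prod_{i<s}\tilde D_{j_i}^2$ takes values in $[0,1]$ and has depth $j_s-m-1$. Expand $\tilde D_{j_s}^2$ and apply Lemma 5 to $F(x)S_{j_s-m-1}(\ell x)S_{j_s-m-1}(\ell'x)$. With (12), this gives
$$\int F\tilde D_{j_s}^2\,dx\le\eta\int F\,dx+O(\epsilon).$$
By induction, $\iint\prod_i\tilde D_{j_i}^2\le\eta^s+O(\epsilon)$.

The integrand is an average of products $F_1(x)F_2(y)$ of functions of depth $J$ bounded by $1$. By Lemma 4, the same bound holds for the average over $b\in\mathbb F_p^*$. The product is nonnegative, so restricting to $H'$ costs at most a factor $t$. Since $\epsilon=o(\eta^d)$, this proves (15).

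**Step 4: the constant pattern.** By (15) with $s=1$ and Cauchy–Schwarz, $\mathbb E_b|D^1_{j,m}|$ is negligible. By (13), so is $\mathbb E_b|Z^1_{j,k}-z_jZ^1_{0,k}|$. By symmetry, so is $\mathbb E_b|Z^1_{0,k}-z_k|$. Hence
$$\mathbb E_b|Z^1_{j,k}-z_jz_k|\ \text{ is negligible.}\tag{16}$$

**Step 5: few scales are exceptional.** Fix $k$ and $m$. Call $j$ *exceptional* for $b$ if $|D^E_{j,m}(b)|>\eta^{1/4}$, and let $\pi_{j,m}$ be the probability of this event.

If more than $d(m+1)$ indices are exceptional, then $d$ of them have gaps at least $m+1$. Apply Markov's inequality to (15), and sum over the patterns of $E$ and the choices of indices. Since $J\le\eta^{-1/4}$, this happens with probability at most
$$Q^{35}J^d\cdot2t\eta^{d/2}\le2tQ^{35}\eta^{d/4}\le Q^{-3}.$$
Therefore
$$\sum_j\pi_{j,m}\le d(m+1)+1.\tag{17}$$

**Step 6: each exceptional scale has a small effect.** Since $|\psi-\beta_m|\le(\psi-\beta_m)+2\beta_m$ for $\psi\ge0$,
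$$|D^E_{j,m}|\le D^1_{j,m}+2\beta_mZ^1_{j-m-1,k}.$$
Use this bound when $j$ is exceptional, and the bound $\eta^{1/4}$ otherwise. By Step 4,
$$\mathbb E_b|D^E_{j,m}|\le2\beta_mz_{j-m-1}z_k\,\pi_{j,m}+\text{negligible}.$$
By (14), $z_{J-j-1}z_{j-m-1}\ll2^mz_J$. Identity (13) holds for each $b$ separately, so it applies with superscript $E$. Together with (17) and (6), it gives
$$\mathbb E_b|Z^E_{J,k}-z_JZ^E_{0,k}|\ll z_Jz_k\sum_{m\ge1}2^m\beta^{\lceil m/2\rceil}dm\ll d\beta\,z_Jz_k\ll\Delta\,z_Jz_k.$$

Apply this with $k=J$, and its symmetric version with $k=0$. We get
$$\mathbb E_bZ^E_{J,J}=z_J^2\big(\mathbb E_bZ^E_{0,0}+O(\Delta)\big).$$
Since $\ell b$ is uniform on $H$, this is the proposition. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** The set $\mathcal Z_M$ is invariant under inversion, and $B_j(a/p)=1$ implies $a\notin\mathcal Z_M$. Hence $\mathcal Z_M\subseteq\mathcal S$.

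Let $a\in\mathcal S\setminus\mathcal Z_M$. Choose $y\equiv ax$ with $0<x,|y|<p$ and $x|y|<p/M$. Dividing by $\gcd(x,y)$, we may assume that $x$ and $y$ are coprime. Writing $y=ax-rp$, we then have $\gcd(x,r)=1$. Since $S_J(a/p)=1$, it follows that $x\notin[R,R^{J+1})$. The same argument for $\bar a$ shows that $|y|\notin[R,R^{J+1})$. So
$$\min(x,|y|)\in[1,R)\cup[\sqrt p/R^2,\sqrt p).$$

This set is covered by $O(1)$ intervals $[X/2,QX/4]$ with $2\le X\le2\sqrt p$. If $x$ lies in such an interval, then $a\in E_X$. If $|y|$ does, then $a\in E_X^{-1}$.

By Lemma 6, applied to $H$ and $H^{-1}$, the set $\mathcal S\setminus\mathcal Z_M$ is therefore covered by $O(1)$ simple sets, each of density $O(\beta)=O(\Delta)$ in $H$. Apply Proposition 7 to these sets and to $E=\mathbb F_p^*$:
$$|(\mathcal S\setminus\mathcal Z_M)\cap H|\ll\Delta\alpha|H|,\qquad|\mathcal S\cap H|=(1+O(\Delta))\alpha|H|.$$
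Subtracting gives the theorem. ∎

**Proof of Corollary 3.** (a) Take
$$M=C\big(\sqrt T\log T+(\log t)(\log T)^2\big),\qquad K=T/M+\log T+\log t.$$
Then $\Delta\ll1/C$, and $M\le T$ if $c$ is small in terms of $C$. For large $C$, Theorem 2 shows that $\mathcal Z_M\cap H$ is nonempty.

(b) Take $M=C\sqrt T\log T$ and $K=C'T/M$. Choose $C'\ge 2$ so large that $Te^{-K/2}=o(\alpha)$. Then choose $C$ so large that $\Delta\le C'/C^2$ is small.

Let $t_0$ be the product of the primes $r\mid p-1$ with $r\le T^{0.45}$. By Chebyshev's bound, $t_0\le e^{K/2}$. Let $H$ be a coset of the $t_0$-th powers that contains a primitive root.

An element of $H$ that is not a primitive root is an $r$-th power for some prime $r\mid p-1$ with $r>T^{0.45}$. The $r$-th powers in $H$ form a coset of index $t_0r$. Since $p-1$ has $o(T)$ distinct prime factors, Mertens' theorem gives
$$\sum_r\frac1r\le\log\frac1{0.45}+o(1)<0.8 .$$
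For $r\le e^{K/2}$, apply Theorem 2 to the coset of index $t_0r$. For larger $r$, use its size $|H|/r$. The number of primitive roots in $\mathcal Z_M\cap H$ is then at least
$$(0.2-O(\Delta))\alpha|H|-Te^{-K/2}|H|>0.\qquad∎$$
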